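\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Huge\sc The Subgradient Theorem}\\[3mm]
{\Large\sc Without a Convex Domain}\\[8mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\bf Abstract}
\end{center}

\noindent Bedard and Goeree show that a maximal monotone correspondence with a convex domain in $\R^n$ is a subdifferential iff it is conservative. We prove this \textit{Subgradient Theorem} in every reflexive Banach space, with no assumption on the domain, and we only require integrals to vanish along small closed paths. In an arbitrary Banach space, the subdifferentials are exactly the locally conservative maximal monotone correspondences of Gossez's type (D). The main tool is a \textit{Path Theorem}: any two points of the graph are joined by a path in the graph whose prices have almost minimal length and whose integral obeys, up to an arbitrarily small error, the bounds that hold along a line segment. The result is sharp in two ways. Smooth price paths are insufficient in every infinite-dimensional space, and type (D) can be omitted iff the space is reflexive. Finally, we give a \textit{Ratio Test} that needs neither reflexivity nor type (D). A maximal monotone correspondence is a subdifferential iff, for some $r\in[0,1)$, the lower Riemann sum around every cycle is at most $r$ times the upper one. Rockafellar's theorem is the case $r=0$.

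\bigskip
\noindent{\bf Keywords}: \textit{Conservative correspondences, subgradient theorem, maximal monotonicity, cyclical monotonicity, rectifiable paths, reflexivity, Fenchel duality, infinitely many goods}

\newpage

\section{Introduction}

Supply and demand are multi-valued whenever an agent is indifferent between bundles. The integrability problem asks which of these correspondences come from optimization, i.e.\ which are subdifferentials of a convex potential such as a profit function. For a smooth monotone function the answer is classical: its integral around every closed path must be zero.

How far does this answer extend? \citet{Rock66,Rock70} characterizes subdifferentials on any Banach space by maximality and cyclical monotonicity, a discrete substitute for conservativeness. \citet{Romano93} relate the two notions by integrating monotone correspondences along polylines, and \citet{KM01} show that subdifferentials can be integrated along smooth paths. Building on this work, \citet{BG23} state the \textit{Subgradient Theorem}: a maximal monotone correspondence with a convex domain in $\R^n$ is a subdifferential if and only if it is conservative. In mechanism design, \citet{MPW07} give a similar criterion for convex type spaces and \citet{AK14} show that it can be checked locally.

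The route from conservativeness to cyclical monotonicity in this literature is to join the points of a cycle by line segments and integrate. This requires the segments to lie in the domain. In $\R^n$ little is lost, since the domain of a maximal monotone correspondence is convex apart from its relative boundary. With infinitely many goods the argument breaks down. Even on a Hilbert space, the domain of a subdifferential can be infinite-dimensional and yet contain no segment and no smooth arc.

We show that the theorem nevertheless holds in every reflexive Banach space, for every maximal monotone correspondence. It suffices that each point of the graph has a neighborhood in which closed-path integrals vanish. In an arbitrary Banach space the same is true for correspondences of type (D), a class introduced by \citet{Gossez71} that contains all subdifferentials. We thus obtain a characterization of subdifferentials by path integrals in every Banach space.

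In a Hilbert space there is a short proof. \citeauthor{Minty62}'s (\citeyear{Minty62}) Lipschitz parametrization of the graph supplies the paths, and one can then apply \citeauthor{Moreau65}'s (\citeyear{Moreau65}) description of proximal maps to the resolvent. In other spaces Minty's parametrization need not be Lipschitz, and it is not evident that there are any paths to integrate along. Our \textit{Path Theorem} constructs them by repeated bisection. Each midpoint is moved onto the graph, and the cost of the move is split between prices and quantities in a proportion that changes with the scale. The theorem also yields Banach space versions of the \textit{Potential Theorem} and the \textit{Duality Theorem} of \citet{BG23}.

Next we determine the limits of the Subgradient Theorem. Lipschitz price paths are enough, but in every infinite-dimensional space continuously differentiable ones are not. And without type (D) the theorem fails in every non-reflexive space, even when any two points of the graph are joined in the graph by two line segments. Related pathologies on $c_0$ were recently found by \citet{Yang26}, who disproves Rockafellar's sum conjecture, and by \citet{Bot26}, who simplifies that construction and observes that the closure of the domain is not convex. Like these examples, and the earlier one of \citet{Gossez72}, ours exploits a triangular pairing. Unlike them, it has to be conservative.

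Finally, we give a form of the theorem that survives in all Banach spaces. Around a finite cycle, cyclical monotonicity asks that the lower Riemann sum be non-positive. Our \textit{Ratio Test} only asks that it be at most some fixed fraction of the upper sum. We show that this weaker condition improves itself to cyclical monotonicity.

Section \ref{sec:main} states the Subgradient, Path, Potential, and Duality Theorems. Section \ref{sec:sharp} shows they are sharp, Section \ref{sec:ratio} presents the Ratio Test, and Section \ref{sec:concl} offers concluding remarks. Proofs are in the Appendices.

\section{Conservative Correspondences in Banach Spaces}\label{sec:main}

Prices $p$ belong to a real Banach space $X$ and quantities $q$ to its dual $X^*$. A correspondence $Q:X\rightrightarrows X^*$ has graph $G$ and domain $\dom Q=\{p:Q(p)\neq\emptyset\}$, which we assume to be non-empty. We use the following notation and terms.
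\begin{itemize}
\item[--] For $z=(p,q)$ and $z'=(p',q')$,
\[
[z]=\ip{p}{q},\qquad z\cdot z'=\ip{p}{q'}+\ip{p'}{q},\qquad \|z\|=\max(\|p\|,\|q\|).
\]
Thus $[z+z']=[z]+z\cdot z'+[z']$.
\item[--] $Q$ is \textit{monotone} if $[z-z']\geq0$ for all $z,z'\in G$, and \textit{maximal} monotone if, in addition, it has no proper monotone extension.\footnote{We think of $Q$ as supply and of $V$ as profit. \citet{BG23} study demand, so their correspondence is our $-Q$. Their potential is also non-increasing, which is a sign restriction on quantities and plays no role here.}
\item[--] $Q$ is a \textit{subdifferential} if $Q=\partial V$ for a proper, lower semicontinuous, convex \textit{potential} $V:X\to\R\cup\{+\infty\}$.
\end{itemize}

A \textit{path} in $Q$ is a norm-continuous map $\Gamma:t\mapsto(p(t),q(t))$ from $[0,1]$ to $G$ whose price component has finite length. The Riemann--Stieltjes integral
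\[
\int_\Gamma\ip{dp}{q}\,=\,\lim\sum_i\ip{p(t_{i+1})-p(t_i)}{q(s_i)},\qquad s_i\in[t_i,t_{i+1}],
\]
exists because $q$ is continuous. Reparametrizing by $t$ plus arc length makes $p$ Lipschitz and leaves the integral unchanged.

\begin{definition}
$Q$ is conservative if
\begin{equation}\label{eq:cons}
\oint_\Gamma\ip{dp}{q}\,=\,0
\end{equation}
for every closed path $\Gamma$ in $Q$. It is locally conservative if every point of $G$ has a neighborhood in $X\times X^*$ such that \eqref{eq:cons} holds for the closed paths contained in that neighborhood.
\end{definition}

\begin{definition}\label{def:D}
A maximal monotone correspondence is of type {\rm(D)} if
\[
\inf_{(p,q)\in G}\,\ip{p-p^{**}}{q-q'}\,\leq\,0\qquad\text{for all }(p^{**},q')\in X^{**}\times X^*.
\]
\end{definition}

\noindent This is condition (NI) of \citet{Simons96}, which is equivalent to Gossez's original definition by \citet{MAS10}. For $p^{**}\in X$ the inequality follows from maximality. Hence, on a reflexive space, every maximal monotone correspondence is of type (D).

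\begin{theorem}[Subgradient Theorem]\label{th:sub}
For a correspondence $Q$ on any Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $Q$ is a subdifferential;
\item[(ii)] $Q$ is maximal monotone, of type {\rm(D)}, and conservative;
\item[(iii)] $Q$ is maximal monotone, of type {\rm(D)}, and locally conservative.
\end{itemize}
In particular, a maximal monotone correspondence on a reflexive space is a subdifferential if and only if it is locally conservative.
\end{theorem}

\begin{remark}{\em
Condition \eqref{eq:cons} involves only continuous selections, so in $\R^n$ it asks less than the definition of \citet{BG23}. Independence of the selection comes out as a conclusion. Let $Q=\partial V$, let $p$ be Lipschitz and differentiable almost everywhere, and let $q(t)\in Q(p(t))$ be any bounded selection. The inequality $V(p(s))-V(p(t))\geq\ip{p(s)-p(t)}{q(t)}$ shows that $V\circ p$ is Lipschitz. Dividing it by $s-t$, of either sign, gives $(V\circ p)'=\ip{p'}{q}$ almost everywhere; compare \citet{KM01}.}\hfill$\blacksquare$
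\end{remark}

If the segment from $p_0$ to $p_1$ lies in the domain, monotonicity places the integral along it between $\ip{p_1-p_0}{q_0}$ and $\ip{p_1-p_0}{q_1}$. The next result provides a substitute when the segment is missing. It does not assume that $Q$ is conservative.

\begin{theorem}[Path Theorem]\label{th:path}
Let $Q$ be maximal monotone of type {\rm(D)}. For all $(p_0,q_0),(p_1,q_1)\in G$ and $\eps>0$ there is a path $\Gamma$ in $Q$ from the first point to the second such that
\begin{equation}\label{eq:sandwich}
\ip{p_1-p_0}{q_0}-\eps\,\leq\,\int_\Gamma\ip{dp}{q}\,\leq\,\ip{p_1-p_0}{q_1}+\eps.
\end{equation}
Its price component has length at most $\|p_1-p_0\|+\eps$ and satisfies $\|p(t)-(1-t)p_0-tp_1\|\leq\eps$ for all $t$. Its quantity component is H\"older continuous of every exponent less than one.
\end{theorem}

\noindent The proof that (ii) implies (i) uses only these paths. So in (ii) it is enough to test closed paths with Lipschitz prices and with quantities that are H\"older of every exponent less than one. The Path Theorem also ensures that integration reaches every point of the domain.

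\begin{theorem}[Potential Theorem]\label{th:pot}
Let $Q=\partial V$ and fix $z_0=(p_0,q_0)\in G$. Every $(p_1,q_1)\in G$ is the end of a path $\Gamma$ in $Q$ that starts at $z_0$, and for every such path
\begin{equation}\label{eq:pot}
V(p_1)\,=\,V(p_0)+\int_\Gamma\ip{dp}{q}.
\end{equation}
At all other prices, $V(p)=\sup_{(p_1,q_1)\in G}\{V(p_1)+\ip{p-p_1}{q_1}\}$.
\end{theorem}

A path in the inverse correspondence $P=Q^{-1}$ is a continuous curve in $G$ whose \textit{quantity} component has finite length, and $P$ is conservative if $\oint\ip{p}{dq}=0$ along all closed paths in $P$. A path in $P$ need not be a path in $Q$, so the next result is not just integration by parts.

\begin{theorem}[Duality Theorem]\label{th:dual}
Let $Q$ be maximal monotone of type {\rm(D)}. Any two points of $G$ are joined by a path in $P$, and $P$ is conservative if and only if $Q$ is. In that case the Fenchel dual $U(q)=\sup_p\{\ip{p}{q}-V(p)\}$ of the potential satisfies $U(q(1))-U(q(0))=\int_\Gamma\ip{p}{dq}$ for every path $\Gamma$ in $P$.
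\end{theorem}

\section{Economies with Infinitely Many Goods}\label{sec:sharp}

Theorem \ref{th:sub} differs from its finite-dimensional predecessor in that it uses non-smooth paths and mentions type (D). In this section we show that neither feature can be avoided.

\subsection{Smooth Price Paths}

With finitely many goods, conservativeness can be checked on polygons. With infinitely many goods, a test based on piecewise smooth price paths can be passed by a correspondence that has no potential.

\begin{theorem}[Smooth Paths]\label{th:smooth}
On every infinite-dimensional Banach space there is a maximal monotone correspondence of type {\rm(D)} that is not a subdifferential and whose domain contains no non-constant $C^1$ curve.
\end{theorem}

\noindent The example has the form $\partial V+S$, where $S$ is a skew map of rank two. The potential $V$ has a subgradient only at prices where all but finitely many of a list of kinked constraints bind. The kinks are dense, so every non-constant curve in the domain runs into them. Smooth paths therefore cannot distinguish $\partial V+S$ from $\partial V$, whereas the paths of Theorem \ref{th:path} can.

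\subsection{Non-Reflexive Price Spaces}

For prices in $L^s$ with $1<s<\infty$, type (D) is automatic. Other standard price spaces are not reflexive, e.g.\ $L^1$ in \citet{Bewley72} and the continuous functions in \citet{MasColell75}. One might hope that maximality suffices there as well, at least when the graph contains enough paths. It does not.

\begin{theorem}[Reflexivity]\label{th:refl}
A Banach space $X$ is reflexive if and only if every conservative maximal monotone correspondence on $X$ is a subdifferential. If $X$ is not reflexive, there is a maximal monotone correspondence on $X$ that is not a subdifferential, although its graph is a cone and its integral along every path is zero.
\end{theorem}

\noindent Since the graph is a (non-convex) cone, any two of its points are joined by two segments through the origin. Formula \eqref{eq:pot} therefore defines a function on the whole domain, independently of the path. That function is constant, and the correspondence is not its subdifferential. What fails is the estimate \eqref{eq:sandwich}.

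\section{A Test with Finite Cycles}\label{sec:ratio}

In view of Theorem \ref{th:refl}, a criterion that applies to all maximal monotone correspondences on all Banach spaces has to look beyond paths. We use the Riemann sums themselves. An \textit{$N$-cycle} is a list $z_1,\ldots,z_N\in G$, with repetitions allowed and $z_{N+1}=z_1$. Its lower and upper sums are
\[
L\,=\,\sum_{i=1}^N\ip{p_{i+1}-p_i}{q_i},\qquad R\,=\,\sum_{i=1}^N\ip{p_{i+1}-p_i}{q_{i+1}}.
\]
Monotonicity says that $L\leq R$ for all cycles and cyclical monotonicity says that $L\leq0$. Between the two lie the conditions $L\leq rR$ with $0<r<1$. Each is a uniform version of conservativeness: along a closed path both sums tend to the integral $I$, so $I\leq rI$, and reversing the path gives $I=0$.

\begin{definition}
A monotone correspondence is saturated if it has no monotone extension to an additional price in the convex hull of its domain.
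\end{definition}

\noindent This covers maximal monotone correspondences, those that are maximal relative to a convex set of prices, and all monotone correspondences with a convex domain.

\begin{theorem}[Ratio Test]\label{th:ratio}
Let $Q$ be a saturated monotone correspondence on any Banach space. The following are equivalent:
\begin{itemize}
\item[(i)] $Q\subseteq\partial V$ for some potential $V$, with equality when $Q$ is maximal monotone;
\item[(ii)] there is an $r\in[0,1)$ such that $L\leq rR$ for every cycle.
\end{itemize}
If these conditions fail, there is a constant $c$ such that, for every large $N$, some $N$-cycle has $L\geq(1-c/N)R>0$.
\end{theorem}

\noindent The proof shows that if $L\leq rR$ holds for all $2N$-cycles then $L\leq r^2R$ holds for all $N$-cycles. This step uses no topology.

\begin{remark}{\em
The order $1/N$ is optimal. If $Q$ is single-valued and $\kappa$-Lipschitz, with $[z-z']\geq\|p-p'\|^2$ on $G$, then
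\[
L\,\leq\,\kappa\Bigl(\sum_i\|p_{i+1}-p_i\|\Bigr)^2\,\leq\,\kappa N(R-L).
\]
An example that is not a subdifferential is $Q(p)=p+2Jp$ on $\R^2$, where $J$ is the rotation by a right angle. The same example shows that saturation is needed. Restrict it to three equally spaced points of the unit circle. Then (ii) holds, because the graph is finite and $[z-z']>0$ for $z\neq z'$. But the counterclockwise cycle has $L=3(\sqrt3-\frac32)>0$.}\hfill$\blacksquare$
\end{remark}

\section{Conclusions}\label{sec:concl}

The Subgradient Theorem does not depend on finite dimension or on a convex domain, and conservativeness can be checked locally on the graph. The theorem holds for all maximal monotone correspondences precisely when the price space is reflexive. In other spaces one must either add type (D), which every subdifferential satisfies, or replace path integrals by the Ratio Test.

Our paths have Lipschitz prices, which cannot be improved to $C^1$, and their quantities are H\"older of every exponent less than one. In a Hilbert space both components can be taken Lipschitz. We do not know whether this is possible in every reflexive space.

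\appendix

\section{Appendix: Proofs Section 2}\label{app:A}

We use the following published results.
\begin{itemize}
\item[(F1)] A cyclically monotone correspondence is contained in a subdifferential. A subdifferential is maximal monotone and determines its potential up to a constant \citep{Rock66,Rock70}.
\item[(F2)] A subdifferential $\partial V$ is of type (D) \citep{Gossez71}. Its domain is dense in the convex set $\{V<\infty\}$ \citep{BR65}.
\item[(F3)] Let $Q$ be maximal monotone of type (D). For all $w\in X\times X^*$ and $\lambda,\tau>0$ there is a $z\in G$ such that $\delta=(\delta_p,\delta_q)=z-w$ satisfies
\begin{equation}\label{eq:corr}
\frac{\lambda}{2}\|\delta_p\|^2+\frac{1}{2\lambda}\|\delta_q\|^2+[\delta]\,\leq\,\tau
\end{equation}
\citep[Th.~3.6 and Cor.~3.7]{MAS11}.
\end{itemize}
We call a point $z\in G$ that satisfies \eqref{eq:corr} a \textit{$(\lambda,\tau)$-correction} of $w$. A point of $G$ is a correction of itself.

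In Lemmas \ref{lem:corr}--\ref{lem:shrink}, $Q$ is maximal monotone of type (D). By maximality, $G$ is norm closed. For a convex combination $w=\sum_i\alpha_iz_i$ and any $z$, expanding the quadratic form gives
\begin{equation}\label{eq:var}
\sum_i\alpha_i[z-z_i]\,=\,[z-w]+\gamma,\qquad\text{where }\gamma=\sum_{i<j}\alpha_i\alpha_j[z_i-z_j].
\end{equation}
Note that $\gamma\leq\frac12\max_{i,j}[z_i-z_j]$. The first lemma is a standard estimate of Br{\o}ndsted--Rockafellar type.

\begin{lemma}\label{lem:corr}
If the points $z_i$ belong to $G$, every $(\lambda,\tau)$-correction $w+\delta$ of $w=\sum_i\alpha_iz_i$ satisfies $[\delta]\leq\tau$ and
\[
\max\bigl(\lambda^{1/2}\|\delta_p\|,\ \lambda^{-1/2}\|\delta_q\|\bigr)\,\leq\,\sqrt{\gamma+\tau}+\sqrt{2\tau}.
\]
\end{lemma}

\pf{Proof} Call the two numbers in the maximum $a$ and $b$. Then \eqref{eq:corr} reads $\frac12(a^2+b^2)\leq\tau-[\delta]$, so $[\delta]\leq\tau$. Monotonicity and \eqref{eq:var} give $-[\delta]\leq\gamma$, so $\min(a,b)\leq\sqrt{\gamma+\tau}$. Also $-[\delta]\leq ab$, so $|a-b|\leq\sqrt{2\tau}$.\done

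\begin{lemma}[Bisection]\label{lem:bisect}
Let $z_0,z_1\in G$, $E>[z_1-z_0]$, and $D_0>\|q_1-q_0\|$. Let $\eta_0,\eta_1,\ldots$ be positive and summable, put $D_{k+1}=\frac12D_k+\eta_k$, and suppose that
\[
A\,=\,\sum_{k\geq0}\frac{2^{-k}E}{\eta_k}\qquad\text{and}\qquad B\,=\,\sum_{k\geq0}\frac{2^{-k}ED_k}{2\eta_k}
\]
are finite. There is a path $\Gamma$ in $Q$ from $z_0$ to $z_1$ such that:
\begin{itemize}
\item[(a)] $\|p(t)-(1-t)p_0-tp_1\|\leq A/4$, and $p$ has length at most $\|p_1-p_0\|+A/2$;
\item[(b)] $\|q(t)-(1-t)q_0-tq_1\|\leq\sum_k\eta_k$, and the increment of $q$ over each dyadic interval of length $2^{-k}$ has norm at most $D_k$;
\item[(c)] $\ip{p_1-p_0}{q_0}-B\leq\int_\Gamma\ip{dp}{q}\leq\ip{p_1-p_0}{q_1}+B$.
\end{itemize}
\end{lemma}

\pf{Proof} We define $z(t)\in G$ at dyadic $t$ by induction, starting from $z(0)=z_0$ and $z(1)=z_1$. For a dyadic interval $I$ of level $k$, i.e.\ of length $2^{-k}$, write $z_-$ and $z_+$ for the values at its left and right ends, and put $\Delta=(\Delta_p,\Delta_q)=z_+-z_-$. We attach to $I$ a number $E_I$ so that
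\begin{equation}\label{eq:induct}
E_I>[\Delta],\qquad\|\Delta_q\|\leq D_k,\qquad\sum_{I\text{ of level }k}E_I=2^{-k}E.
\end{equation}
At level $0$ take $E_I=E$.

Given $I$ of level $k$, assign to its midpoint a $(\lambda,\tau)$-correction $z=(p,q)=\frac12(z_-+z_+)+\delta$, with $\lambda=4\eta_k^2/E_I$. Here $\gamma=[\Delta]/4<E_I/4$. By Lemma \ref{lem:corr}, if $\tau$ is small enough then
\begin{equation}\label{eq:step}
\|\delta_p\|\leq\frac{E_I}{4\eta_k},\qquad\|\delta_q\|\leq\eta_k,\qquad2[\delta]\leq\frac{E_ID_k}{4\eta_k},
\end{equation}
and, by \eqref{eq:var},
\[
[z-z_-]+[z_+-z]\,=\,2[\delta]+\tfrac12[\Delta]\,<\,\tfrac12E_I.
\]
We can therefore divide $\frac12E_I$ between the two halves of $I$ so that the first and third conditions in \eqref{eq:induct} hold at level $k+1$. The second holds because $\|\frac12\Delta_q\pm\delta_q\|\leq D_{k+1}$.

Consider the piecewise linear interpolation of the values at level $k$. By \eqref{eq:step}, passing to level $k+1$ changes its quantity component by at most $\eta_k$ and its price component by at most $2^{-k}E/(4\eta_k)$, uniformly in $t$. It increases the length of the price component by at most $2\sum_I\|\delta_p\|\leq2^{-k}E/(2\eta_k)$. The interpolations thus converge uniformly to a continuous curve that satisfies (a) and (b). The curve lies in $G$ at dyadic times, and hence at all times.

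Bisecting $I$ changes the lower Riemann sum (left endpoints) by
\[
\ip{p_+-p}{q-q_-}\,=\,[z-z_-]-\ip{\delta_p}{\Delta_q}-2[\delta]\,\geq\,-\frac{E_ID_k}{2\eta_k},
\]
where we used $p_+-p=(p-p_-)-2\delta_p$ and $q-q_-=\frac12\Delta_q+\delta_q$, followed by monotonicity and \eqref{eq:step}. Likewise, it changes the upper sum (right endpoints) by
\[
-\ip{p-p_-}{q_+-q}\,=\,-[z_+-z]-\ip{\delta_p}{\Delta_q}+2[\delta]\,\leq\,\frac{E_ID_k}{2\eta_k}.
\]
Both sums converge to the integral. Adding over all dyadic intervals gives (c).\done

\pf{Proof of Theorem \ref{th:path}} Fix $E$ and $D_0$ as in Lemma \ref{lem:bisect}. For an integer $m\geq2$, define recursively $\eta_k=mD_k/(k+1)$. Then
\[
D_k\,=\,2^{-k}D_0\binom{k+2m}{k}.
\]
The binomial coefficient is a polynomial in $k$. So $\sum_k\eta_k<\infty$, and $D_k=O(2^{-\beta k})$ for every $\beta<1$. Splitting an arbitrary interval into dyadic ones, at most two of each length, shows that $q$ is $\beta$-H\"older. Moreover,
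\[
A\,\leq\,\frac{E}{mD_0}\sum_{k\geq0}\frac{k+1}{\binom{k+4}{k}}\,=\,\frac{2E}{mD_0},
\qquad
B\,=\,\frac{E}{2m}\sum_{k\geq0}(k+1)2^{-k}\,=\,\frac{2E}{m}.
\]
Both are less than $\eps$ when $m$ is large.\done

A second choice in Lemma \ref{lem:bisect} is $E=h^2$ and $\eta_k=2^{-k/2}h$, where $h>0$. Then $A=\sum_k\eta_k<4h$, and $B<\infty$ because $(D_k)$ is bounded. This gives:
\begin{itemize}
\item[($*$)] If $z_0,z_1\in G$ and $[z_1-z_0]<h^2$, then $z_0$ and $z_1$ are joined by a path in $Q$ that stays within distance $4h$ of the segment between them.
\end{itemize}
We use ($*$) to shrink closed paths, in the spirit of Goursat's proof of Cauchy's theorem. Call a closed path \textit{bad} if its integral is not zero.

\begin{lemma}[Shrinking]\label{lem:shrink}
If $\Gamma$ is a bad path of diameter $d$, there is a bad path of diameter at most $d/2$, all of whose points are within $3d$ of every point of $\Gamma$.
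\end{lemma}

\pf{Proof} We apply the following subdivision twice. Suppose we are given a bad path $\Gamma$, a mesh $\eps>0$, and a map $\rho$, not necessarily continuous, from the convex hull $\co\Gamma$ to $G$ that fixes the points of $\Gamma$. Regard $\Gamma$ as a map on the boundary of a planar triangle. Extend it to a continuous map $\phi$ of the triangle into $\co\Gamma$, by sending the center to $\Gamma(0)$ and interpolating along rays. Cut the triangle into small triangles whose images have diameter at most $\eps$, and label each vertex $v$ by $\rho(\phi(v))$. To each boundary edge assign the corresponding arc of $\Gamma$. To each interior edge assign a path in $Q$ that joins its two labels. The integrals along interior edges cancel, so the boundary of some small triangle is a bad path.

Put $h=d/214$.

\textit{First subdivision.} Let $\rho(w)$ be a $(1,\tau)$-correction of $w$, with $\rho(w)=w$ on $\Gamma$. For $w\in\co\Gamma$ we have $\gamma\leq d^2/2$, so Lemma \ref{lem:corr} gives $\|\rho(w)-w\|\leq d$ when $\tau$ is small. Let $\delta=\rho(w)-w$ and $\delta'=\rho(w')-w'$. Since
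\[
-\delta\cdot\delta'\,\leq\,\tfrac12\bigl(\|\delta_p\|^2+\|\delta_q\|^2+\|\delta'_p\|^2+\|\delta'_q\|^2\bigr),
\]
adding \eqref{eq:corr} for $\delta$ and for $\delta'$ gives $[\delta-\delta']\leq2\tau$. Hence, if $\|w-w'\|\leq\eps$,
\[
[\rho(w)-\rho(w')]\,=\,[w-w']+(w-w')\cdot(\delta-\delta')+[\delta-\delta']\,\leq\,\eps^2+4d\eps+2\tau.
\]
Choose $\eps\leq h$ and $\tau$ so that the right side is less than $h^2$, and use ($*$) on the interior edges. Boundary arcs have diameter at most $h$. We obtain a bad path $\Gamma'$ within $4h$ of a flat triangle $\Theta=\co\{z_1,z_2,z_3\}$, where $z_i\in G$ and $[z_i-z_j]<h^2$. The triangle $\Theta$ lies within $d$ of $\co\Gamma$.

\textit{Second subdivision.} The triangle $\Theta$ need not be small. But by Lemma \ref{lem:corr}, with $\gamma\leq h^2/2$, each of its points is at distance less than $h$ from $G$. The points within $4h$ of $\Theta$ form a convex set, so each point of $\co\Gamma'$ is at distance less than $5h$ from $G$. Subdivide $\Gamma'$ with mesh $h$ and with a map $\rho$ that moves points by less than $5h$. The labels of a small triangle are within $11h$ of each other, so ($*$) applies with $12h$ in place of $h$.

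We obtain a bad path $\Gamma''$ within $48h$ of a flat triangle of diameter at most $11h$. Its diameter is at most $107h=d/2$. It lies within $53h$ of $\co\Gamma'$, hence within $57h+d\leq2d$ of $\co\Gamma$.\done

\pf{Proof of Theorem \ref{th:sub}} Assume (i). By (F1) and (F2), $Q=\partial V$ is maximal monotone of type (D). For any partition of any path, the subgradient inequality places $V(p(1))-V(p(0))$ between the lower and the upper Riemann sum. Passing to the limit gives \eqref{eq:pot}, so $Q$ is conservative. This proves (ii), and (ii) trivially implies (iii).

Assume (iii) and suppose a bad path exists. Iterating Lemma \ref{lem:shrink} gives bad paths $\Gamma_j$ of diameter at most $2^{-j}d$, with $\Gamma_{j+1}$ within $3\cdot2^{-j}d$ of every point of $\Gamma_j$. Since $G$ is complete, they converge uniformly to a point of $G$. Every neighborhood of that point contains a bad path, a contradiction. So (iii) implies (ii).

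Assume (ii) and take $z_1,\ldots,z_N\in G$, with $z_{N+1}=z_1$. Join consecutive points by the paths of Theorem \ref{th:path}. They form a closed path, so
\[
0\,=\,\oint\ip{dp}{q}\,\geq\,\sum_{i=1}^N\ip{p_{i+1}-p_i}{q_i}-N\eps.
\]
As $\eps$ is arbitrary, $Q$ is cyclically monotone. By (F1) and maximality, (i) holds.\done

\pf{Proof of Theorem \ref{th:pot}} Paths exist by (F2) and Theorem \ref{th:path}, and \eqref{eq:pot} was proved above. Let $W$ be the supremum in the statement, regarded as a function on all of $X$. It is convex and lower semicontinuous, $W\leq V$, and $W=V$ on $\dom Q$. Hence $\partial V\subseteq\partial W$, and (F1) gives $W=V$.\done

\pf{Proof of Theorem \ref{th:dual}} The proof of Theorem \ref{th:path} uses only completeness, monotonicity, the bound $|\ip{p}{q}|\leq\|p\|\|q\|$, and the existence of corrections. All four are symmetric in $p$ and $q$, with $\lambda$ replaced by $1/\lambda$. So Theorem \ref{th:path} holds for $P$, with the roles of prices and quantities exchanged.

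If $P$ is conservative, it follows as above that every cycle satisfies
\[
0\,\geq\,\sum_i\ip{p_i}{q_{i+1}-q_i}\,=\,\sum_i\ip{p_i-p_{i+1}}{q_{i+1}}.
\]
This is cyclical monotonicity of $Q$ for the reversed cycle. So $Q$ is a subdifferential, and hence conservative. Conversely, let $Q$ be conservative, so that $Q=\partial V$. For $(p,q)\in G$ the value $U(q)=\ip{p}{q}-V(p)$ is finite and $U(q')\geq U(q)+\ip{p}{q'-q}$ for all $q'$. Thus $U(q(1))-U(q(0))$ lies between the lower and upper Riemann sums of $\int_\Gamma\ip{p}{dq}$. It therefore equals the integral, and $P$ is conservative.\done

\section{Appendix: Proofs Section 3}\label{app:B}

\pf{Proof of Theorem \ref{th:smooth}} Every infinite-dimensional Banach space contains a normalized basic sequence $(e_k)_{k\geq1}$. Let $x_k(p)$ denote the coordinates of a point $p$ in its closed span. List all pairs of a positive integer and a rational number as $(j_k,r_k)_{k\geq2}$, with $j_k<k$. Put $c_k=4^{-k}/(1+|r_k|)$, and let $C$ be the closed convex set of points of the closed span that satisfy
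\begin{equation}\label{eq:kink}
x_k(p)\,\geq\,c_k\,|x_{j_k}(p)-r_k|\qquad\text{for all }k\geq2.
\end{equation}
Define $V(p)=\sum_{k\geq2}k\,x_k(p)$ on $C$ and $V=+\infty$ elsewhere. The terms are non-negative on $C$, so $V$ is convex and lower semicontinuous. It is finite whenever $|x_1|\leq1$ and $4^{-k}\leq x_k\leq2^{-k}$ for $k\geq2$. By (F2), $\dom\partial V$ contains three affinely independent points.

\textit{The domain contains no smooth curve.} Let $q\in\partial V(p)$ and suppose the $k$-th inequality in \eqref{eq:kink} is strict. Put $v=-e_k+\sum_{l>k}c_le_l$. All coordinates of $v$ are at most one in absolute value, so $p+tv\in C$ for small $t>0$. Hence
\[
t\ip{v}{q}\,\leq\,V(p+tv)-V(p)\,=\,t\Bigl(-k+\sum_{l>k}l\,c_l\Bigr)\,\leq\,-t(k-1).
\]
Since $\|v\|\leq2$, this forces $k\leq2\|q\|+1$. So at each point of $\dom\partial V$, equality holds in \eqref{eq:kink} for all large $k$.

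Suppose $p(t)$ is a non-constant $C^1$ curve in $\dom\partial V$. Some coordinate $x_j(p(t))$ has non-zero derivative on an interval. By Baire's theorem there are an open subinterval and an $N$ such that equality holds in \eqref{eq:kink} throughout the subinterval for all $k\geq N$. On it, $x_j(p(t))$ takes infinitely many rational values. One of them is $r_k$ for some $k\geq N$ with $j_k=j$. Where this value is taken, $x_k(p(t))=c_k|x_j(p(t))-r_k|$ is not differentiable, a contradiction.

\textit{A skew perturbation.} Take affinely independent $p_0,p_1,p_2\in\dom\partial V$. Choose $f,g\in X^*$ so that the map $(f,g)$ sends $p_1-p_0$ to $(1,0)$ and $p_2-p_0$ to $(0,1)$. Put
\[
Sp=\ip{p}{f}g-\ip{p}{g}f,\qquad Q=\partial V+S.
\]
The map $(p,q)\mapsto(p,q+Sp)$ is a linear bijection of $X\times X^*$, and also of $X^{**}\times X^*$, that preserves $[\,\cdot\,]$. So $Q$ is maximal monotone of type (D), and $\dom Q=\dom\partial V$.

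Apply Theorem \ref{th:path} to $\partial V$ along the three sides of the triangle $p_0p_1p_2$. This gives a closed path $(p,q)$ in $\partial V$, and $(p,q+Sp)$ is a closed path in $Q$. As $\partial V$ is conservative, the integral along the latter is $\oint(x\,dy-y\,dx)$, where $x=\ip{p}{f}$ and $y=\ip{p}{g}$. As $\eps\to0$, the planar curves $(x,y)$ converge uniformly, with bounded lengths, to the counterclockwise boundary of a triangle of area $\frac12$. So the integral tends to $1$, and $Q$ is not a subdifferential.\done

We turn to Theorem \ref{th:refl}. Let $X$ be non-reflexive. A closed hyperplane of $X$ is non-reflexive too. By a theorem of \citet{James64}, it contains vectors $u_n$ and carries functionals $f_m$, for $m,n\geq1$, with $\|u_n\|\leq1$, $\|f_m\|\leq2$, and
\[
\ip{u_n}{f_m}=1\ \text{ if }m\leq n,\qquad\ip{u_n}{f_m}=0\ \text{ if }m>n.
\]
Let $Y$ be the closed span of the $u_n$. It is separable, and $\ip{p}{f_m}\to0$ for every $p\in Y$. Put
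\[
K=\{p\in Y:\ip{p}{f_m}\geq0\text{ for all }m\},\qquad K_0=K\cap\operatorname{span}\{u_n\}.
\]
The cone $K_0$ is dense in $K$. Indeed, if $p'\in\operatorname{span}\{u_1,\ldots,u_N\}$ is within $\eps$ of a point of $K$, then $p'+2\eps u_N\in K_0$.

Call $S\subseteq K\times Y^*$ \textit{separated} if it is non-empty and bounded and there is a $\sigma>0$ with $[w-w']\geq\sigma$ for all distinct $w,w'\in S$. We write $\dom S$ for its set of prices.

\begin{lemma}[Blocking]\label{lem:block}
Let $S$ be separated and $k\geq1$. Let $Z$ be the set of $z=(p,q)\in K\times Y^*$ with $\|z\|\leq k$, $\dist(p,\dom S)\geq1/k$, and $[z-w]\geq0$ for all $w\in S$. There are $\mu>0$ and a bounded countable set $\mathcal B$ of pairs $(\zeta,c)$, with $\zeta\in K_0\times Y^*$ and $c\geq0$, such that:
\begin{itemize}
\item[(a)] $[w-\zeta]\geq c+\mu$ for all $w\in S$ and $(\zeta,c)\in\mathcal B$;
\item[(b)] for each $z\in Z$ some $(\zeta,c)\in\mathcal B$ has $[z-\zeta]<c-\mu$.
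\end{itemize}
\end{lemma}

\pf{Proof} Let $M\geq k$ bound the norms on $S$. Put $t=\sigma/(16M)$ and $\mu=t/(4k)$. For $z\in Z$ we first find $\zeta\in K\times Y^*$ and $c\geq0$ with
\begin{equation}\label{eq:margin}
[z-\zeta]\leq c-2\mu\qquad\text{and}\qquad[w-\zeta]\geq c+2\mu\ \text{ for all }w\in S.
\end{equation}
If $[z-w]\geq\sigma/2$ for all $w\in S$, take $\zeta=z$ and $c=\sigma/4$. Otherwise pick $w_0=(p_0,q_0)\in S$ with $[z-w_0]<\sigma/2$, and a norm-one functional $h$ with $\ip{p-p_0}{h}=\|p-p_0\|\geq1/k$. Take
\[
\zeta=\tfrac12(z+w_0)+(0,th),\qquad c=\tfrac14[z-w_0]\in[0,\sigma/8].
\]
Then $[z-\zeta]=c-\frac t2\|p-p_0\|$ and $[w_0-\zeta]=c+\frac t2\|p-p_0\|$. For any other $w\in S$, identity \eqref{eq:var} gives $[w-\zeta]\geq\sigma/2-c-2tM\geq c+\sigma/8$. This proves \eqref{eq:margin}.

Since $S$ is bounded, we can move the price component of $\zeta$ into $K_0$, by a distance less than one, while changing all the brackets in \eqref{eq:margin} by less than $\mu$. The resulting pairs form a bounded set that satisfies (a) and (b). Now give $Z$ the product of the norm and weak* topologies. It is second countable, because $Y$ is separable and $Z$ is bounded, and each set $\{z\in Z:[z-\zeta]<c-\mu\}$ is open in it. So countably many pairs suffice.\done

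The next lemma supplies the base of the cone in Theorem \ref{th:refl}.

\begin{lemma}\label{lem:base}
There is a maximal monotone set $T\subseteq Y\times Y^*$ such that:
\begin{itemize}
\item[(a)] $\dom T$ is infinite and its points are at distance at least $\frac14$ from each other;
\item[(b)] if $z=(p,q)\in Y\times Y^*$ and $\sup_{w\in T}z\cdot w<\infty$, then $p=0$.
\end{itemize}
\end{lemma}

\pf{Proof} If $p\in K\setminus\{0\}$, the segment from $u_1$ to $p$ avoids the origin, as one sees by applying $f_1$. So some functional is positive at both $u_1$ and $p$. By separability there is a sequence $(h_k)$ in $Y^*$, with each term repeated infinitely often, such that $\ip{u_1}{h_k}>0$ for all $k$ and each $p\in K\setminus\{0\}$ has $\ip{p}{h_k}>0$ for some $k$. Fix also disjoint infinite sets $I_1,I_2,\ldots$ of positive integers.

\textit{Step 1: construction.} We build separated sets $S_k=W_0\cup\cdots\cup W_k\subseteq K_0\times Y^*$. Start with $W_0=\{0\}$, $\xi_0=0$, $\eta_0=0$, and $M_0=\delta_0=1$.

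At stage $k\geq1$, apply Lemma \ref{lem:block} to $S_{k-1}$ and $k$, obtaining $Z_k$, $\mu_k$, and $\mathcal B_k$. Add to $\mathcal B_k$ the pair
\begin{equation}\label{eq:extra}
\zeta=\tau_k\,(u_1/k,\,h_k),\qquad c=0,
\end{equation}
where $\tau_k\geq k$ is so large that Lemma \ref{lem:block}(a) still holds. This is possible because $S_{k-1}$ is bounded and $\ip{u_1}{h_k}>0$. Choose $M_k\geq\max(k,M_{k-1})$ to bound $\|\zeta\|$ and $c$ on $\mathcal B_k$. Choose $\delta_k\in(0,\delta_{k-1}]$ and $b_k$ with
\[
\delta_k(2M_k+1)\leq\mu_k/2,\qquad b_k\delta_k=4M_k^2+10M_k+1.
\]
Note that $b_k$ is non-decreasing in $k$.

Next select a pair $(\zeta_k,c_k)$, with $\zeta_k=(\xi_k,\eta_k)$, from some $\mathcal B_\ell$ with $\ell=\ell(k)\leq k$. We follow a diagonal schedule, so that every pair in every $\mathcal B_\ell$ is eventually selected. By the Bolzano--Weierstrass theorem there is an infinite set $N_k\subseteq I_k$ such that
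\begin{equation}\label{eq:osc}
|\ip{u_n-u_m}{\eta_k-\eta_i}|\leq\delta_\ell\qquad\text{for all }m,n\in N_k\text{ and }0\leq i<k.
\end{equation}
We may assume that the elements of $N_k$ exceed every index that occurs in the expansions of $\xi_0,\ldots,\xi_k$. For each $n\in N_k$ other than the smallest, let $n^-$ be its predecessor in $N_k$ and put
\[
v_n=u_n-u_{n^-}+\delta_\ell u_{n^-},\qquad g_n=c_kf_n+b_kf_{n+1},\qquad w_n=(\xi_k+v_n,\ \eta_k-g_n).
\]
Let $W_k$ be the bounded set of these points $w_n$.

We have $\|v_n\|\leq2$. Also $\ip{v_n}{f_m}$ equals $\delta_\ell$ for $m\leq n^-$, equals $1$ for $n^-<m\leq n$, and equals $0$ for $m>n$. So $v_n\in K_0$ and $\ip{\xi_k+v_n}{g_n}=c_k$. The functional $g_n$ is non-negative on $K$. For every $z=(p,q)$,
\begin{equation}\label{eq:key}
[z-w_n]\,=\,[z-\zeta_k]-c_k-\ip{v_n}{q-\eta_k}+\ip{p}{g_n}.
\end{equation}

\textit{Step 2: $S_k$ is separated.} Compare a point $w_n\in W_k$ with a different point $w\in W_i$, where $i\leq k$.

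Suppose $i<\ell(k)=\ell$. Then $w\in S_{\ell-1}$, so $[w-\zeta_k]\geq c_k+\mu_\ell$. The price component of $w$ is in $K$, and its quantity component is $\eta_i$ minus a functional that is non-negative on $K$. By \eqref{eq:key} and \eqref{eq:osc},
\[
[w-w_n]\,\geq\,\mu_\ell+\ip{v_n}{\eta_k-\eta_i}\,\geq\,\mu_\ell-\delta_\ell(1+2M_\ell)\,\geq\,\mu_\ell/2.
\]

Suppose instead that $\ell(k)\leq i\leq k$. Then both points come from pairs in $\mathcal B_1\cup\cdots\cup\mathcal B_i$. These pairs are bounded by $M_i$, and both points were built with parameters $\delta\geq\delta_i$ and $b\geq b_i$. The two points have different indices. Write them as $w_m=(p,\eta-g_m)$ and $w_{m'}=(p',\eta'-g_{m'})$ with $m<m'$, and let $c,c'$ be their constants. Then
\[
[w_m-w_{m'}]\,=\,\ip{p-p'}{\eta-\eta'}-c-c'+\ip{p}{g_{m'}}+\ip{p'}{g_m}.
\]
Here $\ip{p}{g_{m'}}\geq0$ and $\ip{p'}{g_m}\geq b_i\ip{v_{m'}}{f_{m+1}}\geq b_i\delta_i$. So
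\[
[w_m-w_{m'}]\,\geq\,-(2M_i+4)\,2M_i-2M_i+b_i\delta_i\,=\,1.
\]
Thus $S_k$ is separated and the construction continues. Put $S=\bigcup_kS_k$.

\textit{Step 3: proof of (a).} Of two distinct points of $S$, let $w_n$ be the one from the later stage or, if the stages agree, the one with the larger index. The coefficient of $u_n$ is $1$ in its price and $0$ in the other price. This coefficient is given by $f_n-f_{n+1}$, which has norm at most $4$. So the two prices are at least $\frac14$ apart. In particular, $\dom S$ is infinite and closed.

Since $0\in S$ and $\dom S\subseteq K$, the set $S\cup\{(0,-tf_m):t\geq0,\ m\geq1\}$ is monotone. Let $T$ be a maximal monotone extension. We claim that $\dom T=\dom S$. Let $z=(p,q)\in T$. Then $[z]+t\ip{p}{f_m}\geq0$ for all $t\geq0$ and all $m$, so $p\in K$. If $p\notin\dom S$, then $z\in Z_\ell$ for some large $\ell$. So there is a stage $k$ with $\ell(k)=\ell$ and $[z-\zeta_k]<c_k-\mu_\ell$.

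Let $n\to\infty$ in $N_k$. Then $\ip{p}{g_n}\to0$. The numbers $\ip{u_n-u_{n^-}}{q-\eta_k}$ have bounded partial sums, so their upper limit is non-negative. By \eqref{eq:key},
\[
\liminf_n\,[z-w_n]\,\leq\,-\mu_\ell+2\delta_\ell M_\ell\,<\,0,
\]
which contradicts the monotonicity of $T$.

\textit{Step 4: proof of (b).} Suppose $z\cdot w$ is bounded above on $T$. Taking $w=(0,-tf_m)$ shows that $p\in K$. The points $w_n$ built from the pair \eqref{eq:extra} satisfy
\[
\liminf_n\,z\cdot w_n\,\geq\,\tau_k\bigl(\ip{p}{h_k}-\|q\|/k\bigr)-2\|q\|.
\]
If $p\neq0$, the right side is unbounded above in $k$, by the choice of $(h_k)$. So $p=0$.\done

\pf{Proof of Theorem \ref{th:refl}} The reflexive case is part of Theorem \ref{th:sub}. Let $X$ be non-reflexive and take $T$ from Lemma \ref{lem:base}. Since $Y$ lies in a hyperplane, we can identify $X_1=Y\times\R$ with a closed subspace of $X$. Write $y=(z;t,s)$ for the point of $X_1\times X_1^*$ with price $(p,t)$ and quantity $(q,s)$. Then
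\[
[y]=[z]+ts,\qquad y\cdot y'=z\cdot z'+ts'+t's.
\]
We lift $T$ to the null cone, as in the standard model of conformal geometry. For $w\in T$ put $\hat w=(w;1,-[w])$, and put $e=(0;0,-1)$. Then
\[
[\hat w]=[e]=0,\qquad\hat w\cdot\hat w'=-[w-w']\leq0,\qquad\hat w\cdot e=-1.
\]
So the non-negative multiples of these vectors form a monotone set. Let $Q_1$ be a maximal monotone extension of it on $X_1$.

\textit{The graph is a cone.} Let $y=(z;t,s)$ be in the graph of $Q_1$. Comparing $y$ with all non-negative multiples of $e$ and $\hat w$ gives
\[
[y]\geq0,\qquad t\geq0,\qquad y\cdot\hat w\leq0\ \text{ for all }w\in T.
\]
These conditions are invariant under positive scaling. If $t=1$, the last one reads $[z-w]\geq[y]$. So $z\in T$ by maximality, and taking $w=z$ gives $[y]=0$, i.e.\ $y=\hat z$. Hence every point of the graph with $t>0$ is a multiple of some $\hat w$. If $t=0$, the last condition reads $z\cdot w\leq-s$, so $p=0$ by Lemma \ref{lem:base}(b). Thus
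\[
\dom Q_1=\{t(p,1):t\geq0,\ p\in\dom T\},
\]
and $[y]=0$ on the whole graph. By maximality, $Q_1(0)$ therefore consists of all functionals that are non-positive on $\dom Q_1$. So the graph is a cone.

\textit{All path integrals vanish.} Consider a path in $Q_1$, and an open time interval on which its price is not zero. By Lemma \ref{lem:base}(a), the price stays on one ray $\{t(p,1):t>0\}$ during this interval. Since $[y]=0$ on the graph, the quantity annihilates $(p,1)$ throughout the interval and, by continuity, at its ends.

Now take any partition. In each cell on which the price vanishes somewhere, insert the first and the last time at which it does. In each cell of the refined partition, either the price is zero at both ends or it is non-zero in the interior. In both cases the cell contributes zero to the Riemann sum. So the integral is zero.

\textit{Passing to $X$.} Put $Q(p)=\{q\in X^*:q|_{X_1}\in Q_1(p)\}$ for $p\in X_1$, and $Q(p)=\emptyset$ otherwise. This correspondence is monotone, its graph is a cone, and its path integrals vanish. Suppose $(p,q)$ is monotonically related to its graph. Since the values of $Q$ are invariant under adding functionals that annihilate $X_1$, we have $p\in X_1$. By the Hahn--Banach theorem, $(p,q|_{X_1})$ is then monotonically related to the graph of $Q_1$, so $q\in Q(p)$. Hence $Q$ is maximal.

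Finally, the closure of $\dom Q$ meets the hyperplane $t=1$ of $X_1$ in the infinite discrete set $\dom T\times\{1\}$. So this closure is not convex, and by (F2) $Q$ is not a subdifferential.\done

\section{Appendix: Proofs Section 4}\label{app:C}

\pf{Proof of Theorem \ref{th:ratio}} If (i) holds then $L\leq0\leq R$ for every cycle, so (ii) holds for every $r\in[0,1)$.

For the converse, put $F_r(z_0,z_1)=\ip{p_1-p_0}{q_0-rq_1}$, so that $L-rR$ is the sum of $F_r$ over the edges of the cycle. Given $z_0,z_1\in G$ and $r\in(0,1)$, let
\[
w\,=\,\Bigl(\frac{rp_0+p_1}{1+r},\ \frac{q_0+rq_1}{1+r}\Bigr).
\]
For every $z=(p,q)$,
\begin{align*}
F_r(z_0,z)+F_r(z,z_1)
&=-(1+r)[z]+\ip{p}{q_0+rq_1}+\ip{rp_0+p_1}{q}-[z_0]-r[z_1]\\
&=-(1+r)[z-w]+\frac{\ip{rp_0+p_1}{q_0+rq_1}}{1+r}-[z_0]-r[z_1]\\
&=-(1+r)[z-w]+\frac{F_{r^2}(z_0,z_1)}{1+r}.
\end{align*}
There is a $z\in G$ with $[z-w]\leq0$. If the price of $w$ belongs to $\dom Q$, take any $z\in G$ with that price. Otherwise saturation says that $G\cup\{w\}$ is not monotone, which again provides such a $z$.

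Insert such a point in each edge of an $N$-cycle with sums $L$ and $R$. The result is a $2N$-cycle whose sums $L'$ and $R'$ satisfy
\begin{equation}\label{eq:square}
L'-rR'\,\geq\,\frac{L-r^2R}{1+r}.
\end{equation}
So if (ii) holds for some $r\in(0,1)$, it holds for $r^2,r^4,\ldots$ and, in the limit, for $r=0$. Thus $Q$ is cyclically monotone, and (F1) gives (i).

If (i) fails, some $N_0$-cycle has $L>0$, and hence $L>r_0R$ for some $r_0\in(0,1)$. Put $r_j=r_0^{2^{-j}}$. By \eqref{eq:square} and induction, some $2^jN_0$-cycle has $L>r_jR$. Since $L\leq R$ and $r_j<1$, this forces $R>0$. Repeating a point changes neither sum, so such an $N$-cycle exists whenever $2^jN_0\leq N<2^{j+1}N_0$. Finally,
\[
r_j\,\geq\,1-2^{-j}\log(1/r_0)\,\geq\,1-c/N,\qquad\text{where }c=2N_0\log(1/r_0),
\]
which proves the last assertion.\done

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem[Archer and Kleinberg(2014)]{AK14}
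Archer, A. and R. Kleinberg (2014). Truthful germs are contagious: A local-to-global characterization of truthfulness. \textit{Games and Economic Behavior} 86, 340--366.

\bibitem[Bedard and Goeree(2023)]{BG23}
Bedard, N.~C. and J.~K. Goeree (2023). Tropical analysis: With an application to indivisible goods. arXiv:2308.04593.

\bibitem[Bewley(1972)]{Bewley72}
Bewley, T.~F. (1972). Existence of equilibria in economies with infinitely many commodities. \textit{Journal of Economic Theory} 4, 514--540.

\bibitem[Bo\c{t}(2026)]{Bot26}
Bo\c{t}, R.~I. (2026). Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator. arXiv:2609.13906.

\bibitem[Br{\o}ndsted and Rockafellar(1965)]{BR65}
Br{\o}ndsted, A. and R.~T. Rockafellar (1965). On the subdifferentiability of convex functions. \textit{Proceedings of the American Mathematical Society} 16, 605--611.

\bibitem[Gossez(1971)]{Gossez71}
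Gossez, J.-P. (1971). Op\'erateurs monotones non lin\'eaires dans les espaces de Banach non r\'eflexifs. \textit{Journal of Mathematical Analysis and Applications} 34, 371--395.

\bibitem[Gossez(1972)]{Gossez72}
Gossez, J.-P. (1972). On the range of a coercive maximal monotone operator in a nonreflexive Banach space. \textit{Proceedings of the American Mathematical Society} 35, 88--92.

\bibitem[James(1964)]{James64}
James, R.~C. (1964). Weak compactness and reflexivity. \textit{Israel Journal of Mathematics} 2, 101--119.

\bibitem[Krishna and Maenner(2001)]{KM01}
Krishna, V. and E. Maenner (2001). Convex potentials with an application to mechanism design. \textit{Econometrica} 69, 1113--1119.

\bibitem[Marques Alves and Svaiter(2010)]{MAS10}
Marques Alves, M. and B.~F. Svaiter (2010). On Gossez type (D) maximal monotone operators. \textit{Journal of Convex Analysis} 17, 1077--1088.

\bibitem[Marques Alves and Svaiter(2011)]{MAS11}
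Marques Alves, M. and B.~F. Svaiter (2011). On the surjectivity properties of perturbations of maximal monotone operators in non-reflexive Banach spaces. \textit{Journal of Convex Analysis} 18, 209--226. arXiv:0805.4609.

\bibitem[Mas-Colell(1975)]{MasColell75}
Mas-Colell, A. (1975). A model of equilibrium with differentiated commodities. \textit{Journal of Mathematical Economics} 2, 263--295.

\bibitem[Minty(1962)]{Minty62}
Minty, G.~J. (1962). Monotone (nonlinear) operators in Hilbert space. \textit{Duke Mathematical Journal} 29, 341--346.

\bibitem[Moreau(1965)]{Moreau65}
Moreau, J.-J. (1965). Proximit\'e et dualit\'e dans un espace hilbertien. \textit{Bulletin de la Soci\'et\'e Math\'ematique de France} 93, 273--299.

\bibitem[M\"uller et~al.(2007)]{MPW07}
M\"uller, R., A. Perea, and S. Wolf (2007). Weak monotonicity and Bayes--Nash incentive compatibility. \textit{Games and Economic Behavior} 61, 344--358.

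\bibitem[Rockafellar(1966)]{Rock66}
Rockafellar, R.~T. (1966). Characterization of the subdifferentials of convex functions. \textit{Pacific Journal of Mathematics} 17, 497--510.

\bibitem[Rockafellar(1970)]{Rock70}
Rockafellar, R.~T. (1970). On the maximal monotonicity of subdifferential mappings. \textit{Pacific Journal of Mathematics} 33, 209--216.

\bibitem[Romano et~al.(1993)]{Romano93}
Romano, G., L. Rosati, F. Marotti de Sciarra, and P. Bisegna (1993). A potential theory for monotone multivalued operators. \textit{Quarterly of Applied Mathematics} 51, 613--631.

\bibitem[Simons(1996)]{Simons96}
Simons, S. (1996). The range of a monotone operator. \textit{Journal of Mathematical Analysis and Applications} 199, 176--201.

\bibitem[Yang(2026)]{Yang26}
Yang, W. (2026). Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification. arXiv:2609.10487.

\end{thebibliography}

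\end{document}
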